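\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\db}[1]{\big[\!\big[#1\big]\!\big]}
\DeclareMathOperator{\diver}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[$BV$ Solutions of Stochastic Conservation Laws]{$BV$ Solutions of Stochastic Conservation Laws\\ with Spatially Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar conservation laws and degenerate parabolic equations in any dimension, perturbed by a nonlinear multiplicative forcing and by a stochastic flux. Both perturbations may depend on the space variable. We prove that bounded variation is propagated, a property which had been thought unavailable for such noise. The proof rests on a linear estimate for the area of the graph of the solution. It also gives Lipschitz dependence on the coefficients and the optimal rate $\sqrt\varepsilon$ in the vanishing viscosity limit.
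\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the regularity of solutions to the stochastic conservation law
\begin{equation}\label{eq}
\begin{split}
\dif u+\diver B(u)\,\dif t+\sum_{k=0}^d\diver G_k(x,u)\circ\dif\beta_k&=\diver\big(A(x,u)\nabla u\big)\dif t+\sigma(x,u)\,\dif W,\\
u(0)&=u_0,
\end{split}
\end{equation}
where $x\in\T^N$ and $t\in(0,T)$. Here $\beta_0(t)=t$, the processes $\beta_1,\dots,\beta_d,W$ are independent Wiener processes, and $B$ has polynomial growth. The matrix $A$ is nonnegative and may vanish identically.

In the deterministic theory \cite{Kr}, the natural regularity class is the space $BV$ of functions of bounded variation. It admits shocks, it is preserved by the evolution, and it is the source of the optimal error estimates \cite{Ku}. Our goal is to show that $BV$ plays the same role for \eqref{eq}.

Equations with multiplicative forcing were solved by Feng and Nualart \cite{FN} and by Debussche and Vovelle \cite{DV}; see \cite{H2,DHV} for the degenerate parabolic case. Chen, Ding and Karlsen \cite{CDK} proved a $BV$ bound and the rate $\sqrt\varepsilon$ when $\sigma=\sigma(u)$. In \cite[Section 2]{CDK} they explain why $BV$ estimates do not seem to be available once $\sigma$ depends on $x$, even smoothly, and they prove a fractional estimate in its place. Some special structures give more, such as the one-dimensional Burgers equation with additive noise \cite{EKMS}. To our knowledge, however, the general results have remained fractional. The order is at most $1/2$ in \cite{DV,H2}; see also \cite{BKM} for L\'evy noise, \cite{CP} for heterogeneous fluxes and \cite{GH} for averaging lemmas. The picture is similar for stochastic fluxes, which were introduced by Lions, Perthame and Souganidis \cite{LPS1}. If the flux does not depend on $x$, translation invariance gives a $BV$ bound. For nonlinear fluxes depending on $x$ there is a well-posedness theory \cite{LPS2,GS,DG}, but we know of no result on the propagation of $BV$.

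The obstacle is already visible when $G_k=0$ and $A=\varepsilon I$. The equation for $\nabla u$ contains the term $\nabla_x\sigma\,\dif W$, which does not vanish where $\nabla u=0$. If $|\nabla u|$ is approximated by $(\tau^2+|\nabla u|^2)^{1/2}$, the It\^o correction is only bounded by $C/\tau$. Our remedy is to keep $\tau=1$, that is, to estimate the area of the graph of $u$. The flux then no longer drops out, but all that it leaves is
$$\int\frac{B''(u)\cdot\nabla u}{(1+|\nabla u|^2)^{1/2}}\,\dif x\leq\int|B''(u)|\,\dif x .$$
The stochastic flux moves the graph along vector fields in $\T^N\times\R$, and so it changes the area at a rate proportional to the area itself.

The scheme of the proof is taken from Hofmanov\'a \cite{H1}. There, a semilinear parabolic equation is solved in a weak norm in which it is contractive. The first derivative is estimated separately, using the fact that superposition operators grow linearly at that level although they are not Lipschitz, and the bound passes to the limit by lower semicontinuity. The constants in \cite{H1} depend on the ellipticity. With the area in place of the $W^{1,p}$-norm, the estimate is still linear and needs no ellipticity. Since solutions of \eqref{eq} have jumps, we work with a nonlocal version of the area at a scale $h$.

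The nonlocal functional can also be evaluated on solutions of two different equations. As a consequence we obtain the optimal stability estimates.

Several tools are borrowed. The kinetic doubling of variables follows \cite{DV}, and the treatment of the parabolic dissipation is that of Chen and Perthame \cite{ChP}. Kernels with algebraic decay were used to propagate regularity by Ben Belgacem and Jabin \cite{BJ}. Estimates of the area are familiar from stochastic mean curvature flow \cite{Y,HRR}.

Section \ref{setting} contains the hypotheses and the results. In Section \ref{prelim} we introduce the nonlocal area and prove the cancellation for the flux. The proofs are completed in Section \ref{proofs}.

\section{Setting and main result}\label{setting}

Let $\T^N=\R^N/\mathbb Z^N$, and let $|x-y|$ be the distance on the torus. We write $\|\cdot\|_r$ for the $L^r$-norm and $|\cdot|_{BV}$ for the total variation. For functions of $(x,\xi)\in\T^N\times\R$, the symbol $\nabla$ is the gradient in $x$, $\D$ is the gradient in $(x,\xi)$, and $\langle\cdot,\cdot\rangle$ is the integral of a product over $\T^N\times\R$.

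We fix $T>0$ and a stochastic basis $(\Omega,\mathscr F,(\mathscr F_t),\mathbb P)$ satisfying the usual conditions. It carries real Wiener processes $\beta_1,\dots,\beta_d$ and a cylindrical Wiener process $W$ in $\ell^2$, all independent. Initial data on the torus are $\mathscr F_0$-measurable and belong to $L^r(\Omega\times\T^N)$ for every $r<\infty$. We assume that the following hold for some $L\geq1$ and $p\geq2$.
\begin{itemize}
\item[(H1)] The function $b=B'$ is locally Lipschitz and $|b(\xi)|+|b'(\xi)|\leq L(1+|\xi|^p)$.
\item[(H2)] We have $G_k\in C^3(\T^N\times\R;\R^N)$. The vector fields
$$V_k=(g_k,s_k)=(\partial_\xi G_k,-\diver_xG_k),\qquad k=0,\dots,d,$$
and their derivatives up to order two are bounded by $L$.
\item[(H3)] We have $A=\theta\theta^{\mathsf T}$ for a matrix $\theta(x,\xi)$ with finitely many columns $\theta_j$. Both $\theta$ and $\nabla\theta$ are bounded by $L$ and $L$-Lipschitz in $(x,\xi)$.
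\item[(H4)] The function $\sigma:\T^N\times\R\to\ell^2$ satisfies $|\sigma(x,\xi)|\leq L(1+|\xi|)$ and
$$|\sigma(x,\xi)-\sigma(y,\zeta)|\leq L\big((1+|\xi|)|x-y|+|\xi-\zeta|\big).$$
\end{itemize}
Each $V_k$ is divergence free in $(x,\xi)$. For $k\geq1$ and $Y_k=\diver[G_k(x,u)]$, the Stratonovich term stands for $Y_k\,\dif\beta_k-\frac12\diver(g_kY_k)\,\dif t$. We set
$$\mathcal L\varphi=b\cdot\nabla\varphi+V_0\cdot\D\varphi+\frac12\sum_{k=1}^d(V_k\cdot\D)^2\varphi+\diver_x(A\nabla\varphi).$$

\begin{defin}\label{kin}
Let $u$ be an adapted process with continuous paths in $L^1(\T^N)$, such that $u(0)=u_0$ and $\E\sup_{t\le T}\|u(t)\|_r^r<\infty$ for all $r<\infty$. Put $\chi=\mathbf 1_{\xi<u(t,x)}$. We call $u$ a \emph{kinetic solution} of \eqref{eq} if there are $Z=(Z_j)\in L^2(\Omega\times[0,T]\times\T^N)$ and a random finite measure $m$ on $[0,T]\times\T^N\times\R$ with
\begin{equation}\label{diss}
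m\geq|Z|^2\,\delta_{u(t,x)}(\dif\xi)\,\dif x\,\dif t,
\end{equation}
such that the following hold for every $\varphi\in C_c^\infty(\T^N\times\R)$. For a.e.\ $(\omega,t)$,
\begin{equation}\label{chain}
\int Z_j\,\varphi(x,u)\,\dif x=-\langle\chi,\diver_x(\theta_j\varphi)\rangle .
\end{equation}
Almost surely, for all $t$,
\begin{equation}\label{kineq}
\begin{split}
\langle\chi(t),\varphi\rangle={}&\langle\chi(0),\varphi\rangle+\int_0^t\langle\chi,\mathcal L\varphi\rangle\,\dif s+\sum_{k=1}^d\int_0^t\langle\chi,V_k\cdot\D\varphi\rangle\,\dif\beta_k\\
&+\int_0^t\!\!\int(\sigma\varphi)(x,u)\,\dif x\,\dif W+\frac12\int_0^t\!\!\int(|\sigma|^2\partial_\xi\varphi)(x,u)\,\dif x\,\dif s\\
&-\int_{[0,t]\times\T^N\times\R}\partial_\xi\varphi\,\dif m .
\end{split}
\end{equation}
\end{defin}

Condition \eqref{chain} is the weak form of $Z=\theta^{\mathsf T}\nabla u$. The kinetic solutions of \cite{DV,DHV}, where $G_k=0$ and $A=A(u)$, satisfy this definition; the continuity of their paths is proved in those papers.

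Let $h\in(0,1]$. Two sets of coefficients satisfying (H1)--(H4), the second marked with hats, are called \emph{$h$-close} if
\begin{equation}\label{close}
\begin{gathered}
|b-\hat b|\leq Lh(1+h|\xi|^p),\qquad|\sigma-\hat\sigma|\leq Lh(1+|\xi|),\\
|V_k-\hat V_k|+|\D(V_k-\hat V_k)|\leq Lh,\qquad|\theta-\hat\theta|+|\nabla(\theta-\hat\theta)|\leq Lh
\end{gathered}
\end{equation}
at every point $(x,\xi)$. Zero columns are added to $\theta$ or $\hat\theta$ if necessary. Unless stated otherwise, $C$ depends only on $N,d,T,L,p$ and the exponent of the moment under consideration.

We can now state the main result.

\begin{thm}\label{main}
Under {\rm(H1)--(H4)}, equation \eqref{eq} has a unique kinetic solution $u$. Let $q\in[1,\infty)$ and $r=q(p+1)$, and suppose that
$$K=1+\E|u_0|_{BV}^q+\E\|u_0\|_r^r<\infty .$$
Then
\begin{equation}\label{bv}
\E\sup_{0\leq t\leq T}|u(t)|_{BV}^q\leq CK .
\end{equation}
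If $\hat u$ is the kinetic solution with $h$-close coefficients and initial datum $\hat u_0$, then
\begin{equation}\label{stab}
\E\sup_{0\leq t\leq T}\|u(t)-\hat u(t)\|_1^q\leq C\,\E\|u_0-\hat u_0\|_1^q+Ch^q\big(K+\E\|\hat u_0\|_r^r\big).
\end{equation}
\end{thm}

\begin{cor}\label{visc}
In the situation of Theorem \ref{main}, let $u^\varepsilon$, $\varepsilon\in(0,1]$, be the solution with $A+\varepsilon I$ in place of $A$. Then $u^\varepsilon$ satisfies \eqref{bv} uniformly in $\varepsilon$, and
$$\E\sup_{0\leq t\leq T}\|u^\varepsilon(t)-u(t)\|_1^q\leq CK\varepsilon^{q/2}.$$
If $N=1$, then also $\E\sup_{t\leq T}\|u(t)\|_\infty^q\leq CK$.
\end{cor}

The question in \cite{CDK} concerns viscous approximations on the whole space, where the graph has infinite area. A variant of the functional covers that setting too.

\begin{thm}\label{whole}
Let $B\in C^2$ satisfy {\rm(H1)}, and let $\sigma\in C^1(\R^N\times\R;\ell^2)$ satisfy
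$$\sigma(x,0)=0,\qquad|\partial_\xi\sigma|\leq L,\qquad|\nabla\sigma|\leq L|\xi|.$$
Assume, only qualitatively, that $B'$ and $B''$ are bounded and that the $\mathscr F_0$-measurable datum $u_0$ lies in $L^2(\Omega;H^1(\R^N))$. Then for every $\varepsilon>0$ the solution of
\begin{equation}\label{eqR}
\dif u+\diver B(u)\,\dif t=\varepsilon\Delta u\,\dif t+\sigma(x,u)\,\dif W,\qquad x\in\R^N,
\end{equation}
satisfies
$$\E\sup_{0\leq t\leq T}\|u(t)\|_{W^{1,1}}\leq C\,\E\big(\|u_0\|_{W^{1,1}}+\|u_0\|_2^2+\|u_0\|_{p+2}^{p+2}\big),$$
where $C$ depends only on $N,T,L,p$.
\end{thm}

By lower semicontinuity, the corresponding $BV(\R^N)$ bound passes to any $L^1_{\rm loc}$ limit in which $\varepsilon\to0$ and the qualitative assumptions are removed, provided $L$, $p$ and the right-hand side stay bounded.

\begin{rem}
The conclusions on the torus are optimal. If all coefficients vanish and $u_0$ is the indicator of a strip, then $u(t)\notin W^{1,1}$ and $\|u^\varepsilon(T)-u(T)\|_1$ is of order $\sqrt\varepsilon$. A constant $\hat b$ of size $h$, normal to the strip, produces an error of order $h$. We make no claim when $\theta$ or $\sigma$ is merely H\"older continuous, or when the $\beta_k$ are replaced by general rough paths.
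\end{rem}

\section{Preliminaries}\label{prelim}

Let $M=N+p+3$. On $\R^N\times\R$ consider the probability densities
$$\Phi(w,\lambda)=c\,(1+|w|^2+\lambda^2)^{-M},\qquad\Phi_h(w,\lambda)=h^{-N-1}\Phi(w/h,\lambda/h),$$
where $h\in(0,1]$. Let $\phi_h(x,\lambda)=\sum_{n\in\mathbb Z^N}\Phi_h(x+n,\lambda)$. This function is even in $\lambda$. Checking each term of the sum, we find
\begin{gather}
(h+|x|+|\lambda|)^j\,|\D^j\phi_h(x,\lambda)|\leq C\phi_h(x,\lambda),\qquad j=1,2,\label{k1}\\
\int_{\T^N}\!\int_\R(h+|x|+|\lambda|)^a\phi_h\,\dif\lambda\,\dif x\leq Ch^a,\qquad0\leq a\leq p+1,\label{k2}\\
\int_{\T^N}\sup_\lambda\,(h+|x|+|\lambda|)^2\phi_h(x,\lambda)\,\dif x\leq Ch.\label{k3}
\end{gather}

Given functions $u,v$ on $\T^N$ and $F=F(x,\xi,y,\zeta)$, we write
$$\db{F}=\int_{\T^N}\int_{\T^N}\int_{\xi<u(x)}\int_{\zeta>v(y)}F\,\dif\zeta\,\dif\xi\,\dif y\,\dif x .$$
Inside these brackets, $\phi_h$ and its derivatives are always evaluated at $(x-y,\xi-\zeta)$. For fixed $\lambda=\xi-\zeta$, the variable $\zeta$ ranges over $(v(y),u(x)-\lambda)$. Hence \eqref{k2} gives
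\begin{equation}\label{gamma}
\db{(1+|\xi|^p+|\zeta|^p)\phi_h}\leq C\Gamma,\qquad\Gamma:=1+\|u\|_{p+1}^{p+1}+\|v\|_{p+1}^{p+1}.
\end{equation}
Our basic functional and its companion are
\begin{align*}
Q_h(u,v)&=\db{\phi_h}=\int\Phi_h(w,\lambda)\,\big\|(u-v(\cdot-w)-\lambda)^+\big\|_1\,\dif w\,\dif\lambda,\\
P_h(u,v)&=\int\Phi_h(w,\lambda)\,\big\|(u-v(\cdot-w))^+\big\|_1\,\dif w\,\dif\lambda .
\end{align*}
The quantity $Q_h(u,u)/h$ is a nonlocal perimeter of the subgraph of $u$.

\begin{prop}\label{area}
Let $u,v\in L^1(\T^N)$. Then
\begin{enumerate}
\item $P_h(u,v)\leq Q_h(u,v)\leq P_h(u,v)+Ch$;
\item $\big|P_h(u,v)-\|(u-v)^+\|_1\big|\leq\min\{P_h(u,u),P_h(v,v)\}$;
\item $P_h(u,u)\leq\min\{\|u\|_1,Ch|u|_{BV}\}$, and $P_h(u,u)\to0$ as $h\to0$;
\item $|u|_{BV}\leq C\liminf_{n}P_{h_n}(u,u)/h_n$ for every sequence $h_n\to0$.
\end{enumerate}
In particular,
\begin{equation}\label{l1}
\|u-v\|_1\leq Q_h(u,v)+Q_h(v,u)+2Q_h(u,u).
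\end{equation}
\end{prop}

\begin{proof}
The first inequality in (i) is Jensen's inequality in $\lambda$, as $\Phi_h$ is even in $\lambda$. The second follows from $(a-\lambda)^+\leq a^++|\lambda|$. Since $u-u(\cdot-w)$ has mean zero, its positive and negative parts both have norm $\frac12\|u-u(\cdot-w)\|_1$. This gives (iii). It also gives (ii), by subadditivity of the positive part and translation invariance.

For (iv), let $\rho_h=\int\Phi_h\,\dif\lambda$. Then $\int\nabla\rho_h=0$ and $|\nabla\rho_h|\leq C\rho_h/h$, so
$$\|\nabla(\rho_h*u)\|_1\leq\int|\nabla\rho_h(w)|\,\|u(\cdot-w)-u\|_1\,\dif w\leq\frac Ch\,P_h(u,u).$$
As $\rho_h*u\to u$ in $L^1$, lower semicontinuity of the total variation yields (iv). Finally, \eqref{l1} follows from (i) and (ii).
\end{proof}

The next estimate is the nonlocal counterpart of the inequality displayed in the introduction. No regularity of $u$ or $v$ enters it.

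\begin{prop}\label{flux}
Under {\rm(H1)}, for all $u,v\in L^{p+1}(\T^N)$,
$$\Big|\db{(b(\xi)-b(\zeta))\cdot\nabla\phi_h}\Big|\leq Ch\Gamma .$$
\end{prop}

\begin{proof}
Fix $x,y$ and put $a=u(x)$, $c=v(y)$. The function
$$F(\xi,\zeta)=(b(\xi)-b(\zeta))\cdot\nabla\phi_h(x-y,\xi-\zeta)$$
is antisymmetric. If $c<a$, its integral over the square $(c,a)^2$ therefore vanishes, and we remove this square from the region $\{\xi<a,\ \zeta>c\}$. Whatever the order of $a$ and $c$, the remaining region is contained in
$$\{\xi\leq a\leq\zeta\}\cup\{\xi\leq c\leq\zeta\}.$$
On the first set, for fixed $\lambda=\xi-\zeta$, the variable $\xi$ ranges over an interval of length $|\lambda|$. Moreover, (H1) and \eqref{k1} give
$$|F|\leq C(1+|a|^p+|\lambda|^p)\,\phi_h(x-y,\lambda)$$
there. The second set is treated in the same way. Hence
$$\bigg|\int_{\xi<a}\int_{\zeta>c}F\,\dif\zeta\,\dif\xi\bigg|\leq C\int_\R(1+|a|^p+|c|^p+|\lambda|^p)\,|\lambda|\,\phi_h(x-y,\lambda)\,\dif\lambda .$$
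It remains to integrate in $x,y$ and use \eqref{k2}.
\end{proof}

\begin{rem}\label{tools}
We shall use two standard facts.
\begin{enumerate}
\item Let $X,R\geq0$ be progressively measurable, with $X$ continuous, and let $\mathcal M$ be a continuous local martingale starting at zero. Suppose that
$$X(t)\leq X(0)+C\int_0^t(X+R)\,\dif s+\mathcal M(t),\qquad\dif\langle\mathcal M\rangle\leq C(X+R)^2\dif t .$$
Then $\E\sup_{t\le T}X^q\leq C\,\E X(0)^q+C\,\E\sup_{t\le T}R^q$ for all $q\geq1$. This follows by stopping and the Burkholder--Davis--Gundy, Young and Gronwall inequalities.
\item Let $U\in L^2(\Omega\times[0,T];H^1)$ be an adapted, possibly vector-valued, solution of $\dif U=(f_0+\diver f)\,\dif t+\Sigma\,\dif W$, where $U(0),f_0,f,\Sigma$ are square integrable in all their variables. Then $U$ has continuous paths in $L^2$. It\^o's formula holds for $\int\Psi(x,U)\,\dif x$, with the divergence integrated by parts, if $\Psi\in C^2$ has bounded second derivatives. On $\R^N$ we require in addition that $\Psi=\Psi(U)$ vanish at zero together with its gradient. The formula is obtained by mollification in $x$; see \cite[Chapter 4]{LR} and \cite[Appendix A]{DHV}.
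\end{enumerate}
\end{rem}

\section{Proof of the main result}\label{proofs}

The argument has three parts, each stated as a proposition. We first compute the evolution of $Q_h$ along two kinetic solutions. We then show that it obeys a linear inequality with a source of order $h$. Lastly, we use this inequality to construct the solution in $L^1$. The $BV$ bound follows on dividing by $h$.

From now on $\db{\cdot}$ and $\Gamma$ refer to the pair $(u(t),\hat u(t))$. Inside the brackets, coefficients without a hat are evaluated at $(x,\xi)$ and those with a hat at $(y,\zeta)$. In double integrals, $u=u(t,x)$ and $\hat u=\hat u(t,y)$.

\begin{prop}[Doubling of variables]\label{double}
Let $u,\hat u$ be kinetic solutions for two sets of coefficients satisfying {\rm(H1)--(H4)}. Then $Q(t)=Q_h(u(t),\hat u(t))$ satisfies
$$Q(t)\leq Q(0)+\int_0^t(I_B+I_G+I_A+I_\sigma)\,\dif s+\sum_{k=1}^d\int_0^tJ_k\,\dif\beta_k+\int_0^tJ_\sigma\,\dif W,$$
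where
\begin{align*}
I_B&=\db{(b-\hat b)\cdot\nabla\phi_h},\qquad J_k=\db{(V_k-\hat V_k)\cdot\D\phi_h},\\
I_G&=J_0+\frac12\sum_{k=1}^d\db{(V_k-\hat V_k)^{\otimes2}:\D^2\phi_h+\big((V_k\cdot\D)V_k-(\hat V_k\cdot\D)\hat V_k\big)\cdot\D\phi_h},\\
I_A&=\db{(\theta-\hat\theta)(\theta-\hat\theta)^{\mathsf T}:\nabla^2\phi_h+e\cdot\nabla\phi_h+2\textstyle\sum_j\diver_x\theta_j\,\diver_y\hat\theta_j\,\phi_h},\\
e&=\diver_xA-\diver_y\hat A+2\textstyle\sum_j\big(\theta_j\diver_y\hat\theta_j-\hat\theta_j\diver_x\theta_j\big),\\
I_\sigma&=\frac12\iint|\sigma(x,u)-\hat\sigma(y,\hat u)|^2\,\phi_h(x-y,u-\hat u)\,\dif x\,\dif y,\\
J_\sigma&=\iint\big(\sigma(x,u)-\hat\sigma(y,\hat u)\big)\int_{\lambda<u-\hat u}\phi_h(x-y,\lambda)\,\dif\lambda\,\dif x\,\dif y .
\end{align*}
\end{prop}

\begin{proof}
The functions $\hat{\mathcal L}\varphi$ and $\hat V_k\cdot\D\varphi$ are divergences and have integral zero. Hence $1-\hat\chi$ satisfies \eqref{kineq} with hats and with the signs of the last three terms reversed. The measure term in \eqref{kineq} is continuous and adapted, because all the other terms are. It\^o's product rule thus gives, for $F=\varphi_1(x,\xi)\varphi_2(y,\zeta)$,
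\begin{equation}\label{prod}
\begin{split}
\dif\db F={}&\db{\mathcal LF+\hat{\mathcal L}F+\textstyle\sum_{k\geq1}(V_k\cdot\D_{x,\xi})(\hat V_k\cdot\D_{y,\zeta})F}\,\dif t\\
&+\sum_{k\geq1}\db{V_k\cdot\D_{x,\xi}F+\hat V_k\cdot\D_{y,\zeta}F}\,\dif\beta_k\\
&+\iint\Big(\sigma\int_{\zeta>\hat u}F|_{\xi=u}\,\dif\zeta-\hat\sigma\int_{\xi<u}F|_{\zeta=\hat u}\,\dif\xi\Big)\dif x\,\dif y\,\dif W\\
&+\frac12\iint\Big(|\sigma|^2\!\int_{\zeta>\hat u}\!\partial_\xi F|_{\xi=u}\,\dif\zeta-|\hat\sigma|^2\!\int_{\xi<u}\!\partial_\zeta F|_{\zeta=\hat u}\,\dif\xi\Big)\dif x\,\dif y\,\dif t\\
&-\iint\sigma\cdot\hat\sigma\,F(x,u,y,\hat u)\,\dif x\,\dif y\,\dif t\\
&-\int_{x,\xi}\langle1-\hat\chi,\partial_\xi F\rangle\,\dif m+\int_{y,\zeta}\langle\chi,\partial_\zeta F\rangle\,\dif\hat m .
\end{split}
\end{equation}
Here $\sigma=\sigma(x,u)$ and $\hat\sigma=\hat\sigma(y,\hat u)$. Multiplying the two identities \eqref{chain}, we also get
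\begin{equation}\label{cross}
\iint Z\cdot\hat Z\,F(x,u,y,\hat u)\,\dif x\,\dif y=-\sum_{i,l,j}\db{\partial_{x_i}\partial_{y_l}(\theta_j^i\hat\theta_j^lF)}.
\end{equation}

Both formulas extend to $F\in C_c^\infty$ by approximation in $C^2$ with sums of products. They then extend to $F=\phi_h(x-y,\xi-\zeta)$. Indeed, multiply this function by cutoffs $\kappa(\xi/R)\kappa(\zeta/R)$. The derivatives of the product up to order two are bounded by $C_h\phi_h$, uniformly in $R\geq1$. By \eqref{gamma}, the moment bounds and the finiteness of $m,\hat m$, dominated convergence applies as $R\to\infty$. The stochastic integrals converge in probability.

For this $F$ we have
\begin{gather*}
\int_{\zeta>c}\partial_\xi F\,\dif\zeta=\phi_h(x-y,\xi-c),\qquad\int_{\xi<a}\partial_\zeta F\,\dif\xi=-\phi_h(x-y,a-\zeta).
\end{gather*}
So the fourth and fifth lines of \eqref{prod} add up to $I_\sigma\,\dif t$. The second and third lines give $J_k$ and $J_\sigma$. In the last line, both measures are integrated against nonpositive functions. By \eqref{diss}, that line is at most $\dif t$ times
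$$-\iint(|Z|^2+|\hat Z|^2)\,F(x,u,y,\hat u)\,\dif x\,\dif y\leq-2\iint Z\cdot\hat Z\,F(x,u,y,\hat u)\,\dif x\,\dif y .$$
We rewrite the right-hand side by \eqref{cross} and add the terms of the first line which contain $A$ and $\hat A$. Since $\nabla_yF=-\nabla_xF$, the sum is $I_A$.

For $k\geq1$, the terms with $V_k,\hat V_k$ in the first line form the square
$$\tfrac12\big(V_k\cdot\D_{x,\xi}+\hat V_k\cdot\D_{y,\zeta}\big)^2F .$$
Together with the terms for $k=0$ they give $I_G$. What is left is $I_B$.
\end{proof}

\begin{prop}[Estimate at scale $h$]\label{scale}
Let $u,\hat u$ be kinetic solutions with $h$-close coefficients, and let $q\geq1$. Then
\begin{equation}\label{key}
\E\sup_{0\leq t\leq T}Q_h(u(t),\hat u(t))^q\leq C\,\E\,Q_h(u_0,\hat u_0)^q+Ch^q\,\E\sup_{0\leq t\leq T}\Gamma(t)^q,
\end{equation}
with a constant independent of $h$.
\end{prop}

\begin{proof}
We show that every term in Proposition \ref{double} is bounded by $C(Q+h\Gamma)$. The claim then follows from Remark \ref{tools}(i).

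By (H2), (H3) and \eqref{close}, each of the quantities
$$V_k-\hat V_k,\qquad(V_k\cdot\D)V_k-(\hat V_k\cdot\D)\hat V_k,\qquad\theta-\hat\theta,\qquad e$$
is bounded by $C(h+|x-y|+|\xi-\zeta|)$. Hence \eqref{k1} gives
$$|I_G|+|I_A|+\sum_k|J_k|\leq C\db{\phi_h}=CQ .$$

In $I_B$ we write $b(\xi)-\hat b(\zeta)=(b(\xi)-b(\zeta))+(b-\hat b)(\zeta)$. Proposition \ref{flux} applies to the first part. For the second we use \eqref{close}, the bound $|\nabla\phi_h|\leq C\phi_h/h$ and \eqref{gamma}. Thus
$$|I_B|\leq Ch\Gamma+C\db{(1+h|\zeta|^p)\phi_h}\leq C(Q+h\Gamma).$$

Finally, (H4) and \eqref{close} imply
$$|\sigma(x,u)-\hat\sigma(y,\hat u)|\leq L|u-\hat u|+C(1+|u|+|\hat u|)(h+|x-y|).$$
By \eqref{k3}, it follows that $I_\sigma\leq Ch\Gamma$. On the set $\{\lambda<u-\hat u\}$ we have $|u-\hat u|\leq(u-\hat u-\lambda)^++|\lambda|$. Therefore \eqref{k2} yields $|J_\sigma|\leq LQ+Ch\Gamma$.
\end{proof}

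\begin{prop}[Construction in $L^1$]\label{exist}
Equation \eqref{eq} has a unique kinetic solution. For every $r\geq2$,
\begin{equation}\label{mom}
\E\sup_{0\leq t\leq T}\|u(t)\|_r^r\leq C\big(1+\E\|u_0\|_r^r\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Uniqueness.} A set of coefficients is $h$-close to itself for every $h$. By Proposition \ref{area} and dominated convergence, $\E\,Q_h(u_0,u_0)^q\to0$ as $h\to0$. So \eqref{l1} and \eqref{key} give pathwise uniqueness.

\smallskip
\emph{Approximation.} For $\delta\in(0,1]$ we replace $\theta$ and $b$ by
$$\theta^\delta=(\theta,\delta I),\qquad b^\delta(\xi)=b\big(\max\{-1/\delta,\min\{\xi,1/\delta\}\}\big).$$
Then $A^\delta=A+\delta^2I$. With $Y_k=g_k\cdot\nabla u-s_k$, the drift of the equation in It\^o form is
$$\mathcal A(u)=\diver(A^\delta\nabla u)-b^\delta(u)\cdot\nabla u-Y_0+\frac12\sum_{k\geq1}\diver(g_kY_k).$$
It has linear growth from $H^1$ to $H^{-1}$. The terms $|g_k\cdot\nabla u|^2$ cancel in the energy balance, so
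$$2\big(\mathcal A(u),u\big)+\sum_{k\geq1}\|Y_k\|_2^2+\|\sigma(\cdot,u)\|_2^2\leq-\delta^2\|\nabla u\|_2^2+C_\delta(1+\|u\|_2^2).$$
Moreover, the drift and the noise coefficients extend to Lipschitz maps from $L^2$ to $H^{-2}$. This is seen from the identity
$$f(x,u)\,\partial_iu=\partial_i\int_0^uf\,\dif\xi-\int_0^u\partial_{x_i}f\,\dif\xi .$$
The compactness method of \cite{FG} therefore applies. The Galerkin approximations are bounded in $L^2(\Omega;L^\infty(0,T;L^2)\cap L^2(0,T;H^1))$ and tight in $L^2(0,T;L^2)\cap C([0,T];H^{-3})$. The Lipschitz property identifies any limit as a martingale solution $u=u^\delta$, with the same bounds.

Put $Z=(\theta^\delta)^{\mathsf T}\nabla u$. For $\varphi=\partial_\xi\Psi$, Remark \ref{tools}(ii) gives
\begin{equation}\label{ito}
\begin{split}
\dif\!\int\Psi\,\dif x={}&-\int\Big(\varphi\,(b^\delta\cdot\nabla u+Y_0)+\nabla\varphi\cdot A^\delta\nabla u+\frac12\sum_{k\geq1}Y_k\,V_k\cdot\D\varphi\Big)\dif x\,\dif t\\
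&+\int\partial_\xi\varphi\,\Big(\frac12|\sigma|^2-|Z|^2\Big)\dif x\,\dif t\\
&-\sum_{k\geq1}\int\varphi Y_k\,\dif x\,\dif\beta_k+\int\varphi\sigma\,\dif x\,\dif W,
\end{split}
\end{equation}
where all functions of $(x,\xi)$ are evaluated at $\xi=u$. Since $V_k$ is divergence free, for $\psi\in C^1$ and $a\in\R$ we have
\begin{equation}\label{green}
-\int Y_k\,\psi(x,u)\,\dif x=\int\!\!\int_a^uV_k\cdot\D\psi\,\dif\xi\,\dif x+\int(s_k\psi)(x,a)\,\dif x,
\end{equation}
provided $\D\psi$ is bounded.

To estimate the moments, take $\Psi=S_l(\xi)$, $l\geq1$, where
$$S_l(0)=1,\qquad S_l'(0)=0,\qquad S_l''(\xi)=\Big(\frac{1+\xi^2}{1+\xi^2/l}\Big)^{(r-2)/2}.$$
Uniformly in $l$, we have $|S_l'''|\leq CS_l''$ and $(1+|\xi|)|S_l'|+(1+\xi^2)S_l''\leq CS_l$. In \eqref{ito}, the terms with $b^\delta$ and $\nabla\varphi$ vanish and the term with $Z$ is nonpositive. All other terms are bounded by $C\int S_l(u)\,\dif x$. For those containing $Y_k$ this follows from \eqref{green} with $a=0$ and $\psi=S_l'$ or $\psi=s_kS_l''$. Remark \ref{tools}(i) and the limit $l\to\infty$ give \eqref{mom} for $u^\delta$, uniformly in $\delta$. Keeping the term with $Z$ for $r=2$, we also obtain
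\begin{equation}\label{energy}
\sup_\delta\,\E\Big(\int_0^T\|Z^\delta\|_2^2\,\dif t\Big)^2<\infty .
\end{equation}

Now take $\Psi=\int_{-\infty}^\xi\varphi$ with $\varphi\in C_c^\infty$. Apply \eqref{green} with $a$ below the support of $\varphi$, and integrate by parts in the same way in the terms with $b^\delta$ and $A^\delta$. Then \eqref{ito} becomes \eqref{kineq}, where $m^\delta$ is the right-hand side of \eqref{diss}. Identity \eqref{chain} is the chain rule in $H^1$. So $u^\delta$ is a kinetic solution, and it is pathwise unique. By the Yamada--Watanabe theorem \cite{RSZ}, weak existence and pathwise uniqueness imply that $u^\delta$ exists on the given stochastic basis.

\smallskip
\emph{Passage to the limit.} We have $|b^\delta-b|\leq4L\delta^2|\xi|^{p+2}$. After enlarging $L$ and replacing $p$ by $p+2$, any two approximate problems with $\delta,\delta'\leq h$ are thus $h$-close. By \eqref{l1}, \eqref{key} and \eqref{mom},
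$$\limsup_{\delta,\delta'\to0}\E\sup_{t\leq T}\|u^\delta-u^{\delta'}\|_1^2\leq C\,\E\,Q_h(u_0,u_0)^2+C_{u_0}h^2 .$$
The right-hand side tends to zero with $h$. Hence $u^\delta$ converges in the space $L^2(\Omega;C([0,T];L^1))$ to a process $u$, which satisfies \eqref{mom} by Fatou's lemma.

By \eqref{energy}, along a subsequence, the components of $Z^\delta$ belonging to $\theta$ converge weakly in $L^2$ to some $Z$. Likewise, $m^\delta$ converges to some $m$ weakly-star in the dual of $L^2(\Omega;C_0([0,T]\times\T^N\times\R))$. Identity \eqref{chain} passes to the limit. So does \eqref{diss}, by weak lower semicontinuity, because $Z_j^\delta\psi(\omega,t,x,u^\delta)\rightharpoonup Z_j\psi(\omega,t,x,u)$ for bounded $\psi$ continuous in $\xi$.

In \eqref{kineq}, all terms except the last converge in $L^2(\Omega;C([0,T]))$, and hence the last one does too. Testing with $C^1$ functions of time identifies its limit with the corresponding term for $m$, for a.e.\ $t$ and for $t=T$. By right-continuity the two agree for all $t$. Thus $u$ is a kinetic solution.
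\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are contained in Proposition \ref{exist}. By Proposition \ref{area}, $Q_h(u_0,u_0)\leq Ch(1+|u_0|_{BV})$. Applying \eqref{key} with $\hat u=u$ and using \eqref{mom}, we find
\begin{equation}\label{self}
\E\sup_{t\leq T}\big(h^{-1}Q_h(u(t),u(t))\big)^q\leq CK,\qquad h\in(0,1].
\end{equation}
Now \eqref{bv} follows from Proposition \ref{area}(i), (iv) and Fatou's lemma.

By Proposition \ref{area}(i)--(iii),
$$Q_h(u_0,\hat u_0)+Q_h(\hat u_0,u_0)\leq\|u_0-\hat u_0\|_1+Ch(1+|u_0|_{BV}).$$
We apply \eqref{key} to the pairs $(u,\hat u)$ and $(\hat u,u)$. Together with \eqref{self}, \eqref{mom} and \eqref{l1}, this gives \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{visc}]
The matrix $A+\varepsilon I$ corresponds to $\hat\theta=(\theta,\sqrt\varepsilon I)$. After enlarging $L$ independently of $\varepsilon$, this matrix satisfies (H3) and is $\sqrt\varepsilon$-close to $(\theta,0)$. So Theorem \ref{main} applies with $h=\sqrt\varepsilon$. For $N=1$ we use $\|v\|_\infty\leq\|v\|_1+|v|_{BV}$.
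\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
We may assume that $B(0)=0$. The required regularity comes from the argument of \cite{H1}. The solution of $\dif w=(\varepsilon\Delta w+\diver f)\,\dif t+g\,\dif W$ obeys the energy estimate
$$\E\sup_{s\leq t}\|w\|_2^2+\E\int_0^t\|\nabla w\|_2^2\,\dif s\leq C_\varepsilon\,\E\Big(\|w(0)\|_2^2+\int_0^t\big(\|f\|_2^2+\|g\|_2^2\big)\dif s\Big).$$
The maps $v\mapsto B(v)$ and $v\mapsto\sigma(\cdot,v)$ are Lipschitz in $L^2$ and have linear growth in $H^1$. Therefore the Picard iterations for \eqref{eqR} converge in $L^2(\Omega;C([0,T];L^2))$ and remain bounded in $L^2(\Omega\times[0,T];H^2)$. Their limit $u$ lies in the latter space, so Remark \ref{tools}(ii) applies to $U=(u,\nabla u)$. The noise coefficient of $U$ is
$$\Sigma=(\sigma,\ \partial_\xi\sigma\,\nabla u+\nabla_x\sigma),\qquad|\Sigma|\leq C|U| .$$

For $\tau>0$ and $(a,\eta)\in\R\times\R^N$, let
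$$R=(\tau^2+a^2+|\eta|^2)^{1/2},\qquad\Psi=R-\tau,\qquad H=\Psi-\eta\cdot\partial_\eta\Psi=\frac{a^2-\tau\Psi}{R}.$$
We apply It\^o's formula to $X=\int\Psi(U)\,\dif x$. The viscous term is nonpositive because $\Psi$ is convex. The integrands of the It\^o correction and of the martingale term are bounded by $C|U|^2/R\leq2C\Psi(U)$. The flux contributes
\begin{align*}
\int b(u)\cdot\Big(\sum_i\partial_iu\,\nabla\big[\partial_{\eta_i}\Psi(U)\big]-\partial_a\Psi(U)\nabla u\Big)\dif x&=-\int b(u)\cdot\nabla\big[H(U)\big]\dif x\\
&=\int H(U)\,b'(u)\cdot\nabla u\,\dif x .
\end{align*}
The integration by parts is legitimate, since $H(U)\in W^{1,1}\cap L^2$ and $b(u)$ is bounded with gradient in $L^2$. As $|\eta||H|\leq a^2+\tau\Psi$, the last integral is at most
$$L\big(\|u\|_2^2+\|u\|_{p+2}^{p+2}\big)+X\qquad\text{whenever }\tau\|b'\|_\infty\leq1 .$$
The Burkholder--Davis--Gundy and Gronwall inequalities now yield
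$$\E\sup_{t\leq T}X(t)\leq C\,\E\Big(\|u_0\|_{W^{1,1}}+\int_0^T\big(\|u\|_2^2+\|u\|_{p+2}^{p+2}\big)\dif t\Big).$$

Finally, $\E\|u(t)\|_r^r\leq C\,\E\|u_0\|_r^r$ for $r\geq2$. Indeed, in It\^o's formula for convex approximations of $|u|^r$ with quadratic growth, the flux term vanishes, the viscous term is nonpositive, and $|\sigma|\leq L|u|$. Since $\Psi(U)$ increases to $|U|$ as $\tau\downarrow0$, monotone convergence completes the proof.
\end{proof}

\end{document}
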